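\documentclass[preprint,pra]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\begin{document}

\title{Saturation and Drift of the Geometric Phase of a Quantum Dot System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has indicated that the geometric phase of a double
quantum dot coupled to a single-electron transistor saturates at long
times. We solve the long-time problem exactly, for arbitrary coupling
strengths and tunneling rates, and find that saturation can fail. It is
decided by one explicit inequality. Beyond a critical surface the phase
grows without bound, by exactly $\pi$ per oscillation, although the
state still relaxes to the center of the Bloch sphere. We prove that the
phase saturates for all tunneling rates if and only if the detuning is
at most $2\sqrt2$ times the smaller interdot coupling. We also derive
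the law by which the saturation value diverges, both on the critical
surface and in the limits of weak decoherence.
\end{abstract}
\maketitle

A quantum state that is carried along a path acquires a phase fixed by
the path alone. Berry \cite{Berry} established this for adiabatic
cycles. Aharonov and Anandan \cite{Aharonov} removed the need for
adiabaticity, and Samuel and Bhandari \cite{Samuel} the need for a
closed path. For mixed states, a holonomy was constructed by Uhlmann
\cite{Uhlmann} and an interferometric phase by Sj\"oqvist {\it et al.}
\cite{Sjoqvist}. The kinematic definition of Tong {\it et al.}
\cite{Tong} covers nonunitary evolution, and it is the one adopted here.

The use of geometric phases in quantum gates \cite{Jones} raises the
question of what becomes of them under decoherence. Yin and Tong
\cite{Yin} examined this for a double quantum dot whose interdot
coupling is modulated by the current through a third dot. By numerical
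integration they found that the phase levels off at a constant, which
they named the characteristic geometric phase (CGP). They attributed the
saturation to the shrinking of the Bloch vector, and observed that the
CGP grows large in five limits of the parameters. Related double-dot
models were studied in Refs.~\cite{Dots}, and the infinite-time phase of
a spin in a thermal or squeezed bath in Ref.~\cite{Gunhan}. For purely
dephasing telegraph noise, Cai {\it et al.} \cite{Cai} obtained the
phase from an exact decoherence factor and displayed both saturating and
growing examples. In the dot system the noise does not commute with the
qubit Hamiltonian. The decay rates are then eigenvalues of a finite
matrix \cite{Gurvitz,Cheng}, and simple expressions for them are known
at weak noise \cite{Bergli}. To our knowledge, it has not been
determined when the CGP exists or how it diverges.

In this paper we answer both questions without assuming weak or fast
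noise. The phase depends on the direction of the Bloch vector and not on
its length, so relaxation alone does not imply saturation. What matters
is whether the most slowly decaying mode oscillates. We turn this
observation into an exact criterion, prove a sharp threshold that is
independent of the tunneling rates, and calculate the divergence of the
CGP.

The qubit is an electron shared by two dots with detuning $\epsilon$.
The interdot coupling is $s_1$ when the third dot is empty and $s_2$
when it is occupied. The third dot is filled at rate $\Gamma_L$ and
emptied at rate $\Gamma_R$. We assume throughout that $s_1$, $s_2$,
$\Gamma_L$, $\Gamma_R$ are positive, $s_1\ne s_2$ and $\epsilon\neq0$.
Let $\bm r_1$ and $\bm r_2$ be the unnormalized Bloch vectors of the
qubit for the empty and the occupied third dot. The rate equations of
Refs.~\cite{Yin,Gurvitz} read
\begin{align}
\dot{\bm r}_1&=\bm B_1\times\bm r_1-\Gamma_L\bm r_1+\Gamma_R\bm r_2,
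\nonumber\\
\dot{\bm r}_2&=\bm B_2\times\bm r_2+\Gamma_L\bm r_1-\Gamma_R\bm r_2,
\label{rate}
\end{align}
with $\bm B_j=(b_j,0,\epsilon)$ and $b_j=2s_j$ \cite{note}. As in
Ref.~\cite{Yin}, $\bm r_1(0)=\bm e_z$ and $\bm r_2(0)=0$. The qubit has
the Bloch vector $\bm r=\bm r_1+\bm r_2=(x,y,z)$, with length $r$ and
polar angles $\theta,\varphi$. Its geometric phase, not reduced modulo
$2\pi$, is \cite{Tong,Yin}
\begin{equation}
\gamma(\tau)=-\frac12\int_0^\tau(1-\cos\theta)\,\dot\varphi\,dt
=-\frac12\int_0^\tau\frac{x\dot y-y\dot x}{r(r+z)}\,dt .
\label{GP}
\end{equation}
Since $x+iy$ is analytic in $t$, $\dot\varphi$ extends smoothly across
its isolated zeros, and the integral is defined for every $\tau$. The
integrand is unchanged when $\bm r$ is multiplied by a positive function
of time. It is singular only on the half-axis $x=y=0$, $z\le0$. The CGP
is $\gamma_\infty=\lim_{\tau\to\infty}\gamma(\tau)$, if this limit
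exists.

We solve Eq.~\eqref{rate} by a Laplace transform with variable
$\lambda$. Put $\Gamma=\Gamma_L+\Gamma_R$, $\kappa=\Gamma_L\Gamma_R$,
$\omega_j^2=b_j^2+\epsilon^2$, $c=b_1b_2+\epsilon^2$, and
\begin{equation*}
\alpha=\lambda+\Gamma_L,\quad \beta=\lambda+\Gamma_R,\quad
\mu=\lambda+\Gamma,\quad D=\lambda\mu=\alpha\beta-\kappa .
\end{equation*}
Collect the transforms of $x_j$, $y_j$, $z_j$ in columns $X,Y,Z$. With
$S=\mathrm{diag}(b_1,b_2)$ and
$L=\bigl(\begin{smallmatrix}\alpha&-\Gamma_R\\-\Gamma_L&\beta
\end{smallmatrix}\bigr)$, they satisfy $LX=-\epsilon Y$,
$LY=\epsilon X-SZ$ and $LZ=SY+(1,0)^T$. Eliminating $X$ and $Z$ gives
\begin{equation}
\begin{pmatrix}\alpha D+\beta\omega_1^2&\Gamma_R(c-D)\\
\Gamma_L(c-D)&\beta D+\alpha\omega_2^2\end{pmatrix}Y
=-\begin{pmatrix}\beta b_1\\ \Gamma_Lb_2\end{pmatrix}.
\label{Y}
\end{equation}
The determinant of this matrix is the characteristic polynomial of
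Eq.~\eqref{rate},
\begin{equation}
P(\lambda)=D\left[D^2+\beta^2\omega_1^2+\alpha^2\omega_2^2
+\omega_1^2\omega_2^2+2\kappa c\right]+\kappa\epsilon^2(b_1-b_2)^2 .
\label{P}
\end{equation}
Equation~\eqref{Y} yields the transform $\hat y$, and
$\lambda\hat x=-\epsilon\hat y$ yields $\hat x$. For $\hat z$, add the
two $Z$ equations with weights $b_2$ and $b_1$ and use the sum of the
$Y$ equations. This gives
$C\hat z=b_2+b_1b_2\hat y+\mu(\epsilon\hat x-\lambda\hat y)$, where
$C=\beta b_1+\alpha b_2$. Altogether,
\begin{align}
\hat{\bm r}&=\frac{Q}{P}\,\bm v+\frac{b_2}{C}\,\bm e_z,\qquad
\bm v(\lambda)=(\epsilon,-\lambda,H),\qquad
H=\frac{\mu(\lambda^2+\epsilon^2)-b_1b_2\lambda}{C},\label{rhat}\\
Q&=(\mu^2+\epsilon^2)\left[\beta b_1+\Gamma_Lb_2
+\frac{b_1b_2^2\,\mu}{\mu^2+\epsilon^2}\right].\label{Q}
\end{align}

To locate the roots of $P$, let $\Gamma_-$ and $\Gamma_+$ be the smaller
and the larger tunneling rate. An eigenvector $(\bm n_1,\bm n_2)$ of
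Eq.~\eqref{rate} has $\bm n_1,\bm n_2\neq0$, and the antisymmetry of the
cross product gives
\begin{equation}
\Gamma_L|\bm n_1|^2\re\alpha=\Gamma_R|\bm n_2|^2\re\beta
=\kappa\re(\bm n_1^\dagger\bm n_2).
\label{balance}
\end{equation}
It follows that $(\Gamma_L|\bm n_1|^2+\Gamma_R|\bm n_2|^2)\re\lambda
=-|\Gamma_L\bm n_1-\Gamma_R\bm n_2|^2$. If this vanished, we would have
$\bm B_1\times\bm n_1=\bm B_2\times\bm n_1=\lambda\bm n_1$, which is
impossible for $b_1\ne b_2$ and $\epsilon\ne0$. Hence $\re\lambda<0$.

For $\Gamma_L\ne\Gamma_R$, Eq.~\eqref{balance} also excludes roots from
the strip $-\Gamma_+\le\re\lambda\le-\Gamma_-$. This stays true as both
fields are scaled to zero, where $0$ and $-\Gamma$ are triple roots.
Three roots therefore lie on each side of the strip. Including equal
rates by continuity, at most three roots have $\re\lambda>-\Gamma_-$. We
call them slow. All other roots have $\re\lambda\le-\Gamma_+$. In the
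half-plane $\re\lambda>-\Gamma_-$, both $C$ and the bracket in
Eq.~\eqref{Q} have positive real part. Thus $Q\neq0$ there, and every
slow root is present in $\bm r(t)$.

We have $P(0)>0$, while Eq.~\eqref{Y} shows that $P(-\Gamma_-)<0$. The
largest real root, $\lambda_0=-\eta_1$, is therefore slow. There is at
most one nonreal slow pair, $\lambda_\pm=-\eta_2\pm i\nu$ with $\nu>0$,
and we set $\eta_2=\infty$ if there is none. The rates $\eta_1$ and
$\eta_2$ are the exact counterparts of $1/T_1$ and $1/T_2$. When the
pair is present, the three slow roots are simple and
\begin{equation}
e^{\eta_1t}\bm r(t)=\bm w+e^{-\delta t}\bm u(\nu t)+\bm f(t),\qquad
\delta=\eta_2-\eta_1 .
\label{modes}
\end{equation}
Here $\bm w=A_0\bm v(\lambda_0)$,
$\bm u(\psi)=2\re[A_+e^{i\psi}\bm v(\lambda_+)]$ and
$A_j=Q(\lambda_j)/P'(\lambda_j)$. The remainder $\bm f$ comes from the
other roots and decays exponentially, together with its derivative.

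Two properties of the ellipses $\bm w+\rho\bm u(\psi)$, $\rho>0$, will
be needed. One is that
\begin{equation}
u_xu_y'-u_yu_x'=4\epsilon\nu|A_+|^2\ne0 ,
\label{sense}
\end{equation}
so their projections on the $xy$ plane are nondegenerate and have the
orientation $\sgn\epsilon$. The other is that their common plane meets
the $z$ axis above the origin. To see this, let $l_1+l_2\lambda$ be the
real linear function that equals $H$ at $\lambda_\pm$. The linear form
$z-l_1x/\epsilon+l_2y$ vanishes on $\bm u$, so the plane meets the axis
at the height
\begin{equation*}
\zeta=A_0\left[H(\lambda_0)-l_1-l_2\lambda_0\right]
=A_0|\lambda_0-\lambda_+|^2\,H[\lambda_0,\lambda_+,\lambda_-],
\end{equation*}
where the last factor is a second divided difference. Write
$H=N(\lambda)/[(b_1+b_2)(\lambda-\lambda_*)]$, with $N$ the monic cubic
in Eq.~\eqref{rhat} and $-\Gamma_+\le\lambda_*\le-\Gamma_-$. Then
$N(\lambda_*)>0$, and
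\begin{equation*}
H[\lambda_0,\lambda_+,\lambda_-]=\frac1{b_1+b_2}\left[1+
\frac{N(\lambda_*)}{(\lambda_0-\lambda_*)|\lambda_+-\lambda_*|^2}
\right]>0 .
\end{equation*}
Also $A_0>0$, because $Q(\lambda_0)>0$ and $\lambda_0$ is the largest
real root. Hence $\zeta>0$, and the plane avoids the singular half-axis
of Eq.~\eqref{GP}. By Stokes' theorem, one turn around the ellipse
$\bm w+\rho\bm u$ changes $\gamma$ by
$-\frac12\sgn(\epsilon)\mathcal A(\rho)$, where
\begin{equation}
\mathcal A(\rho)=4|\epsilon|\nu\zeta|A_+|^2\int_0^\rho\!\int_0^{2\pi}
\frac{\rho'\,d\psi\,d\rho'}{|\bm w+\rho'\bm u(\psi)|^3}
\label{solid}
\end{equation}
is the solid angle it subtends at the origin, $0<\mathcal A<2\pi$.

Firstly, we determine the behavior of the phase at long times.

(I) {\it The CGP exists if and only if $\eta_1<\eta_2$. Otherwise, as
$\tau\to\infty$,}
\begin{equation}
\gamma(\tau)=-\sgn(\epsilon)\,\frac{\nu\tau}{2}\times
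\begin{cases}1,&\eta_1>\eta_2\\ \mathcal A(1)/2\pi,&\eta_1=\eta_2
\end{cases}\quad+\;O(1).
\label{drift}
\end{equation}

If $\eta_1<\eta_2$, then $\lambda_0$ is the only root of largest real
part. Let $n$ be its multiplicity. By Eq.~\eqref{rhat},
$t^{1-n}e^{\eta_1t}\bm r(t)$ tends to a nonzero multiple of
$\bm v(\lambda_0)$, and its derivative is $O(t^{-2})$. The limit is off
the $z$ axis, so $\dot\varphi$ is absolutely integrable and
Eq.~\eqref{GP} converges. If $\eta_1>\eta_2$, then $e^{\eta_2t}\bm r(t)$
approaches $\bm u(\nu t)$ exponentially, together with its derivative.
By Eq.~\eqref{sense}, the direction of $\bm u$ traces a great circle
that misses the poles, with $\oint d\varphi=2\pi\sgn\epsilon$. Moreover
$\oint\cos\theta\,d\varphi=0$, since $\bm u(\psi+\pi)=-\bm u(\psi)$.
Each period $2\pi/\nu$ thus contributes $-\pi\sgn\epsilon$, with
summable errors. If $\eta_1=\eta_2$, the path \eqref{modes} approaches
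the ellipse $\bm w+\bm u$, and each period contributes
$-\frac12\sgn(\epsilon)\mathcal A(1)$, again with summable errors. This
proves (I). Since $\gamma$ is continuous, the drift cannot be removed by
reducing it modulo $2\pi$.

The criterion can be tested without finding the complex roots. Write
$P(\lambda_0+\chi)=\chi(\chi^5+a_1\chi^4+\dots+a_5)$. Then {\it the CGP
exists if and only if}
\begin{equation}
(a_1a_2-a_3)(a_3a_4-a_2a_5)>(a_1a_4-a_5)^2 ,
\label{Hurwitz}
\end{equation}
{\it or $\lambda_0$ is a triple root, $a_4=a_5=0$.} Indeed, by Orlando's
formula \cite{Gantmacher}, the left side minus the right side equals
$\prod_{i<j}(\chi_i+\chi_j)$ over the five roots of the quintic. If
$\eta_1<\eta_2$ and $\lambda_0$ is not triple, the ten factors have
negative real parts and are closed under conjugation, so the product is
positive. If $\eta_1\ge\eta_2$, the slow pair gives the factor
$2(\eta_1-\eta_2)\ge0$. The three factors formed from the other roots
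have a negative product, and the six mixed factors occur in conjugate
pairs. The product is then nonpositive.

Both sides of the criterion already appear in the five limits considered
in Ref.~\cite{Yin}, namely $s_2\to s_1$, $\Gamma_L\to0$,
$\Gamma_R\to0$, $\Gamma_L\to\infty$ and $\Gamma_R\to\infty$, each with
the other parameters fixed. Define
\begin{equation*}
m=\frac{\Gamma_Rb_1+\Gamma_Lb_2}{\Gamma},\quad m'=b_1+b_2-m,\quad
\sigma^2=\frac{\kappa(b_1-b_2)^2}{\Gamma^2},
\end{equation*}
and $\Omega^2=m^2+\epsilon^2$, $\Omega'^2=m'^2+\epsilon^2$. Then
$b_1b_2=mm'-\sigma^2$ and $C=m\mu+m'\lambda$, and Eq.~\eqref{P} can be
rearranged as
\begin{align}
\frac{P}{\mu(\mu^2+\Omega'^2)}&=\lambda(\lambda^2+\Omega^2)
+\sigma^2E(\lambda),\label{weak}\\
E(\lambda)&=\frac{\mu^2(\lambda^2+\epsilon^2)+\lambda^2(\mu^2+\epsilon^2)
+(\sigma^2-2mm')\lambda\mu}{\mu(\mu^2+\Omega'^2)} .\nonumber
\end{align}
In all five limits $\sigma\to0$, and $\Gamma E$ is analytic and
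uniformly bounded near $0$ and $\pm i\Omega$. The slow roots approach
these three points, and first-order perturbation of a simple root gives
\begin{equation}
\delta=-\frac{\sigma^2}{2\Omega^2}\left[2E(0)+\re E(i\Omega)\right]
+O(\sigma^4/\Gamma^2).
\label{delta}
\end{equation}
For $s_2\to s_1$, one has $E(0)\to\epsilon^2\Gamma/(\Gamma^2+\Omega^2)$
and $E(i\Omega)\to-2m^2/\Gamma-\epsilon^2/(\Gamma+i\Omega)$. When either
rate tends to infinity, $\Gamma E\to2\lambda^2+\epsilon^2$. In these
three limits, therefore,
\begin{equation}
\delta=\frac{\sigma^2}{2\Gamma\Omega^2}\left[2m^2
-\frac{\epsilon^2\Gamma^2}{\Gamma^2+\Omega^2}+o(1)\right],
\label{BR}
\end{equation}
in agreement with the usual weak-noise rates \cite{Bergli}. For fast
switching the sign changes at $\epsilon^2=2m^2$. The same combination of
field components occurs in the cubic that governs Bloch equations with
constant rates \cite{Yang}.

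Secondly, we show that this threshold controls the whole parameter
space, including slow and strong noise, where Eq.~\eqref{BR} does not
apply.

(II) {\it The CGP exists for all $\Gamma_L,\Gamma_R>0$ if and only if}
\begin{equation}
|\epsilon|\le2\sqrt2\,\min(s_1,s_2).
\label{magic}
\end{equation}

Geometrically, both fields $\bm B_j$ must lie within the magic angle
$\arctan\sqrt2$ of the $x$ axis, along which the noise acts. Necessity
follows from Eq.~\eqref{BR}. If $\epsilon^2>8s_2^2$, then $\delta<0$ for
all large $\Gamma_L$ at any fixed $\Gamma_R$, because $m\to2s_2$. The
case $\epsilon^2>8s_1^2$ is the same with the rates exchanged.

For sufficiency, choose units with $|\epsilon|=1$. The polynomial $P$ is
invariant under $(b_1,\Gamma_L)\leftrightarrow(b_2,\Gamma_R)$, so we may
take $b_2>b_1\ge1/\sqrt2$. Suppose, for a contradiction, that
$\lambda=-\eta+i\nu$ is a root with $\nu>0$ and $0<\eta\le\eta_1$.
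Introduce the positive quantities
\begin{gather*}
\Sigma=\Gamma-2\eta,\qquad k=\eta(\Gamma-\eta),\qquad h=k+\nu^2,\qquad
M=\nu^2+h^2/\Sigma^2,\\
p=\frac{\Gamma_L-\eta}{\Sigma}(b_2-b_1),\qquad
q=\frac{\Gamma_R-\eta}{\Sigma}(b_2-b_1),\qquad W=1+(b_1+p)^2 .
\end{gather*}
Then $p+q=b_2-b_1$, $D=-h+i\nu\Sigma$ and
$\kappa=(\Gamma_L-\eta)(\Gamma_R-\eta)+k$. We also have
\begin{align*}
(\Gamma_R-\eta)\omega_1^2+(\Gamma_L-\eta)\omega_2^2&=\Sigma(W+pq),\\
|(\Gamma_R-\eta)\bm B_1+(\Gamma_L-\eta)\bm B_2|^2&=\Sigma^2W .
\end{align*}
Let $\xi=\kappa(p+q)^2/|D|^2>0$, so that the last term of $P/D$ is
$\xi D^*$. The definition of $\xi$ and the imaginary and real parts of
$P/D=0$ give, respectively,
\begin{align}
\xi M&=pq+k(p+q)^2/\Sigma^2,\label{E1}\\
\xi&=2(W+pq-k-\nu^2),\label{E2}\\
\xi h&=\Sigma^2(W-\nu^2)+(\omega_1^2-\nu^2)(\omega_2^2-\nu^2)
+k(2\nu^2+2c+k).\label{E3}
\end{align}
Since $\eta\le\eta_1$, we have $P(-\eta)\ge0$. Using $D(-\eta)=-k$ and
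$\omega_1^2\omega_2^2=c^2+(p+q)^2$, this becomes
\begin{equation}
pq\ge k\left[W+(c+k)^2/\Sigma^2\right].
\label{E4}
\end{equation}
Finally, $b_1^2\ge1/2$ and $c=1+b_1^2+b_1(p+q)$ imply
\begin{equation}
W>\omega_1^2\ge\tfrac32,\qquad c>\tfrac32,\qquad
(p+q)^2\le2\left(c-\tfrac32\right)^2 .
\label{E5}
\end{equation}
We show that Eqs.~\eqref{E1}--\eqref{E5} are incompatible.

We begin with the bound $M\ge\omega_1^2$. It is immediate unless
$y_0=\omega_1^2-\nu^2$ is positive. In that case the Cauchy--Schwarz
inequality and Eq.~\eqref{E2} give
\begin{align*}
(W-\nu^2)(\omega_2^2-\nu^2)
&=\left[y_0+2b_1p+p^2\right]\left[y_0+2b_1(p+q)+(p+q)^2\right]\\
&\ge\left[y_0+2b_1p+p(p+q)\right]^2=(W+pq-\nu^2)^2\ge\xi^2/4 .
\end{align*}
All terms in Eq.~\eqref{E3} are now positive. The inequality of
arithmetic and geometric means, applied to the first two, yields
$(\xi h)^2\ge4\Sigma^2y_0(W-\nu^2)(\omega_2^2-\nu^2)\ge\Sigma^2y_0\xi^2$.
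Thus $h^2/\Sigma^2\ge y_0$, which is the bound. In particular $M\ge3/2$.

Suppose now that $\nu^2\le W$. Equation~\eqref{E2} gives
$\xi\ge2(pq-k)$. From Eqs.~\eqref{E1}, \eqref{E5} and \eqref{E4} we
obtain
\begin{equation*}
3(pq-k)\le\xi M<pq+2kc^2/\Sigma^2<3pq-2kW<3(pq-k),
\end{equation*}
which is impossible.

Suppose instead that $g=\nu^2-W>0$. By Eq.~\eqref{E2}, $g<pq$.
Consequently
\begin{align*}
\nu^2-\omega_1^2&=p\,(2b_1+p+g/p),\\
\omega_2^2-\nu^2&=q\,(2b_1+2p+q-g/q)>q\,(2b_1+p+g/p).
\end{align*}
The product $\Pi$ of these two quantities exceeds
$pq(4b_1^2+4g)\ge pq(2+4g)$. With Eqs.~\eqref{E4} and \eqref{E5}, this
gives
\begin{equation}
\Pi/k>2\nu^2+9/(2\Sigma^2).
\label{Pi}
\end{equation}
In Eq.~\eqref{E3}, substitute $g=pq-k-\xi/2$ and then eliminate $\xi$ by
Eq.~\eqref{E1}. The result is
\begin{equation}
k(2\nu^2+2c+k)=\Sigma^2(pq-k)-J\left[\Sigma^2pq+k(p+q)^2\right]+\Pi,
\label{last}
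\end{equation}
where $J=(\frac12-h/\Sigma^2)/M$. Both $M$ and $h$ exceed $\nu^2$, and
$\nu^2>3/2$, so $J\le J_0=\max(0,\frac13-\Sigma^{-2})<\frac13$. Replace
$J$ by $J_0$ in Eq.~\eqref{last}, divide by $k$, and use
Eqs.~\eqref{E4} and \eqref{Pi} together with $W>3/2$. We find
\begin{equation*}
2c+k>\frac{\Sigma^2}{2}(1-3J_0)+\frac{9}{2\Sigma^2}
+\frac23(c+k)^2-\frac13(p+q)^2 .
\end{equation*}
The first term on the right equals $\frac12\min(\Sigma^2,3)$, so the
first two terms add up to at least $3/2$. By Eq.~\eqref{E5}, the last
two add up to at least $2c-\frac32+2k$. Hence $k>2k$, which contradicts
$k>0$. This proves (II). It also shows that, under condition
\eqref{magic}, the ordering $T_2<T_1$ of the exact decay times holds at
every noise strength and every switching rate.

Thirdly, we calculate how the CGP diverges.

(III) {\it Let the parameters approach, with $\delta>0$, either a point
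of the critical surface $\eta_1=\eta_2$ or one of the five limits above.
Then}
\begin{equation}
\gamma_\infty=-\frac{\sgn(\epsilon)\,\nu}{4\pi\delta}
\int_0^1\mathcal A(\rho)\,\frac{d\rho}{\rho}+O(1),
\label{law}
\end{equation}
{\it and the integral has a finite positive limit. In the five limits,}
\begin{equation}
\gamma_\infty=-\sgn(\epsilon)\,\frac{\Omega}{2\delta}
\ln\!\left(\frac{1+\sec\vartheta}{2}\right)[1+o(1)] .
\label{log}
\end{equation}
{\it Here $\sec\vartheta=\Omega/|\epsilon|$, except for $\Gamma_R\to0$,
where $\vartheta$ is given by Eq.~\eqref{angle} below.}

At a critical point the slow roots are simple, so $\bm w$, $\bm u$ and
$\nu$ converge, and $\zeta$ has a positive limit. The same is true in
the five limits. Indeed, let $G(\lambda)$ be the limit of
$Q/[\mu(\mu^2+\Omega'^2)]$. We have $H(0)=\epsilon^2/m$ and
$H(i\Omega)\to-m$, so Eq.~\eqref{weak} gives
\begin{equation*}
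\bm w\to\frac{\epsilon\,G(0)}{m\Omega^2}(m,0,\epsilon),\qquad
\bm u(\psi)\to-\frac1{\Omega^2}
\re\left[e^{i\psi}G(i\Omega)(\epsilon,-i\Omega,-m)\right].
\end{equation*}
By Eq.~\eqref{Q}, $G$ is the constant $m$ in four of the limits. For
$\Gamma_R\to0$ it is not constant, but the bracket in Eq.~\eqref{Q}
still has positive real part, so $G(0)>0$ and $G(i\Omega)\ne0$. In each
case the limit of $\bm u$ is a circle perpendicular to the limit of
$\bm w$, which has $w_z>0$. Hence $\zeta$ has a positive limit. The
half-angle of the cone over $\bm w+\bm u$ tends to $\vartheta$, where
\begin{equation}
\tan\vartheta=\frac{m\,|G(i\Omega)|}{|\epsilon|\,G(0)} .
\label{angle}
\end{equation}

The other three roots stay separated from the slow ones. If the rates
remain bounded, $\bm f$ and $\dot{\bm f}$ therefore decay exponentially
with uniform constants. We can then fix a time $t_0$ after which the
path \eqref{modes} stays in a compact set away from the singular
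half-axis. The phase acquired before $t_0$ is at most
$\int_0^{t_0}|\dot\varphi|\,dt$, and this is uniformly bounded. To see
why, note that $x+iy$ converges locally uniformly in complex $t$ to a
function that is not identically zero, since $\dot y(0)=-b_1$. Near
$[0,t_0]$ it is thus a product of boundedly many linear factors, each
contributing at most $\pi$, and a function with bounded logarithmic
derivative.

If a rate tends to infinity, the rotations in Eq.~\eqref{rate} are a
perturbation of relative size $1/\Gamma$ of the switching terms. These
have the semisimple eigenvalues $0$ and $-\Gamma$, and the eigenvectors
of the latter obey $\bm n_1+\bm n_2=0$. Hence
$\bm f=O(\Gamma^{-1}e^{-\Gamma t/2})$ and
$\dot{\bm f}=O(e^{-\Gamma t/2})$, and we may take $t_0=0$.

After $t_0$ the integrand of Eq.~\eqref{GP} is a Lipschitz function of
the path and its velocity, so dropping $\bm f$ changes $\gamma_\infty$
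by $O(1)$. During the $j$th period $2\pi/\nu$, the factor
$e^{-\delta t}$ stays within $O(\delta\rho_j)$ of
$\rho_j=e^{-\delta(t_0+2\pi j/\nu)}$, and its derivative is
$O(\delta\rho_j)$. That period therefore contributes
$-\frac12\sgn(\epsilon)\mathcal A(\rho_j)+O(\delta\rho_j)$. The errors
sum to $O(1)$. Since $\mathcal A$ is increasing, bounded and
$O(\rho^2)$,
\begin{equation*}
\sum_{j\ge0}\mathcal A(\rho_j)=\frac{\nu}{2\pi\delta}
\int_0^1\mathcal A(\rho)\,\frac{d\rho}{\rho}+O(1).
\end{equation*}
This proves Eq.~\eqref{law}. For a circular cone,
$\mathcal A(\rho)=2\pi[1-(1+\rho^2\tan^2\vartheta)^{-1/2}]$, and the
integral equals $2\pi\ln[(1+\sec\vartheta)/2]$. This gives
Eq.~\eqref{log} and completes the proof of (III).

Equations~\eqref{delta} and \eqref{log} supply the rates and prefactors
of the divergences seen in Ref.~\cite{Yin}. For instance, when the
bracket in Eq.~\eqref{BR} has a positive limit, the cases $s_2\to s_1$,
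$\Gamma_L\to\infty$ and $\Gamma_R\to\infty$ are all described by
\begin{equation}
\gamma_\infty\sim-\frac{\sgn(\epsilon)\,\Gamma^3\Omega^3\,
\ln[(\Omega+|\epsilon|)/2|\epsilon|]}
{4\Gamma_L\Gamma_R(s_2-s_1)^2
\left[2m^2-\epsilon^2\Gamma^2/(\Gamma^2+\Omega^2)\right]} .
\label{closed}
\end{equation}
The CGP grows as $(s_2-s_1)^{-2}$ in the first case and as the square of
the large rate in the other two. When the bracket has a negative limit,
the CGP does not exist near that limit.

The second alternative occurs for the parameters of Ref.~\cite{Yin},
$s_1=1$, $s_2=0.5$, $\epsilon=-2$ and $\Gamma_R=2$, which violate
Eq.~\eqref{magic}. Here
\begin{align*}
P&=\lambda^6+18\lambda^5+121\lambda^4+366\lambda^3+680\lambda^2
+1488\lambda+32&&(\Gamma_L=4),\\
P&=\lambda^6+24\lambda^5+205\lambda^4+708\lambda^3+1132\lambda^2
+3168\lambda+48&&(\Gamma_L=6).
\end{align*}
For $\Gamma_L=4$, direct evaluation gives $\eta_1\approx0.02172$, and
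the two sides of Eq.~\eqref{Hurwitz} are $1.058\times10^8$ and
$1.055\times10^8$, so the phase saturates. For $\Gamma_L=6$ it gives
$\eta_1\approx0.01523$, and the two sides are $5.34\times10^8$ and
$5.37\times10^8$, so the phase drifts. The coefficients of $P$ increase
with $\Gamma_L$. Between the two values, $\lambda_0$ therefore stays in
$(-0.1,0)$, where $P'>0$, and remains simple. It follows that the
critical surface is reached in between. The CGP of this example thus
diverges at a finite $\Gamma_L$, and by Eq.~\eqref{BR} it does not exist
for any sufficiently large $\Gamma_L$. The growth with $\Gamma_L$
described in Ref.~\cite{Yin} is accordingly not an asymptotic law for
the saturation value.

In conclusion, we have classified the long-time geometric phase of the
quantum dot model for all positive couplings and tunneling rates. The
phase saturates exactly when the slowest mode does not oscillate, which
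is decided by Eq.~\eqref{Hurwitz}. When the oscillating mode is strictly
slower, the phase advances by $\pi$ per period, and at the transition
the saturation value diverges as $(\eta_2-\eta_1)^{-1}$. Saturation at
every tunneling rate is equivalent to
$|\epsilon|\le2\sqrt2\min(s_1,s_2)$. These statements are exact for the
rate equations \eqref{rate}. In an experiment the drift could be
followed only as long as the decaying Bloch vector can be resolved.
Whether the same threshold holds for an environment with more than two
states is left open.

\begin{references}
\bibitem{Berry} M.V. Berry, Proc. R. Soc. London Ser. A {\bf 392}, 45
(1984).
\bibitem{Aharonov} Y. Aharonov and J. Anandan, Phys. Rev. Lett.
{\bf 58}, 1593 (1987).
\bibitem{Samuel} J. Samuel and R. Bhandari, Phys. Rev. Lett. {\bf 60},
2339 (1988).
\bibitem{Uhlmann} A. Uhlmann, Rep. Math. Phys. {\bf 24}, 229 (1986).
\bibitem{Sjoqvist} E. Sj\"oqvist {\it et al.}, Phys. Rev. Lett.
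{\bf 85}, 2845 (2000).
\bibitem{Tong} D.M. Tong, E. Sj\"oqvist, L.C. Kwek, and C.H. Oh, Phys.
Rev. Lett. {\bf 93}, 080405 (2004).
\bibitem{Jones} J.A. Jones {\it et al.}, Nature {\bf 403}, 869 (2000).
\bibitem{Yin} S. Yin and D.M. Tong, {\it Geometric phase of a quantum
dot system in nonunitary evolution}, arXiv:0912.5245.
\bibitem{Dots} S. Yin and D.M. Tong, J. Phys. A {\bf 43}, 305303 (2010);
Q. Du, K. Lan, Y.-H. Zhang, and L.-J. Jiang, Chin. Phys. B {\bf 29},
030302 (2020).
\bibitem{Gunhan} A.C. G\"unhan, S. Turgut, and N.K. Pak,
arXiv:0912.4956.
\bibitem{Cai} X. Cai, R. Meng, Y. Zhang, and L. Wang, arXiv:1902.01528.
\bibitem{Gurvitz} S.A. Gurvitz and D. Mozyrsky, Phys. Rev. B {\bf 77},
075325 (2008).
\bibitem{Cheng} B. Cheng, Q.-H. Wang, and R. Joynt, Phys. Rev. A
{\bf 78}, 022313 (2008).
\bibitem{Bergli} J. Bergli, Y.M. Galperin, and B.L. Altshuler,
arXiv:cond-mat/0603575; New J. Phys. {\bf 11}, 025002 (2009).
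\bibitem{note} Our $\epsilon$ is the $\epsilon_0$ of Ref.~\cite{Yin}.
The rate equations printed there correspond to
$\bm B_j=(-b_j,0,\epsilon)$. They are brought to the present form by
$(x,y)\to(-x,-y)$, which leaves the initial state and the geometric
phase unchanged.
\bibitem{Gantmacher} F.R. Gantmacher, {\it The Theory of Matrices}
(Chelsea, New York, 1959), Vol.~2, Chap.~XV. For a monic polynomial of
degree $n$ with roots $\chi_i$, the Hurwitz determinant of order $n-1$
equals $(-1)^{n(n-1)/2}\prod_{i<j}(\chi_i+\chi_j)$.
\bibitem{Yang} H. Yang and C. Noh, arXiv:2608.22919, Appendix~F. The
cubic goes back to H.C. Torrey, Phys. Rev. {\bf 76}, 1059 (1949).
\end{references}
\end{document}
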